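\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\indic}{\mathbf{1}}
\renewcommand{\Pr}{\operatorname{Pr}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vm}{\boldsymbol{m}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vG}{\boldsymbol{G}}
\newcommand{\vS}{\boldsymbol{S}}
\newcommand{\vU}{\boldsymbol{U}}
\newcommand{\vV}{\boldsymbol{V}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
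\newcommand{\bbU}{\mathbb{U}}
\newcommand{\bbW}{\mathbb{W}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Cond}[Thm]{Condition}
\newtheorem{Rem}[Thm]{Remark}

\title{The Empirical Beta Copula in H\"older Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empirical beta and Bernstein copulas are polynomials, so their estimation error can be measured in norms much stronger than the supremum norm used by Segers, Sibuya and Tsukahara [J.~Multivariate Anal.\ 155 (2017) 35--51]. Under the smoothness condition of those authors and no other, necessary and sufficient conditions are obtained for the empirical Bernstein copula process of a random sample to converge weakly in a H\"older space. The modulus of continuity is arbitrary, and so are the rates at which the degrees tend to infinity. The main step is to show that the empirical checkerboard copula process converges in every H\"older space that contains its Gaussian limit.

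For the empirical beta copula, the critical H\"older exponent is found explicitly. Under the usual bound on the second-order derivatives of the copula, convergence holds for exactly those moduli that are of larger order than L\'evy's. The weighted convergence theorem of Berghaus and Segers [J.~Multivariate Anal.\ 166 (2018) 266--281] is a consequence of these results. If the copula is also tail dependent, the Bernstein process of degree $m$ has the usual limit in the H\"older space of exponent $\gamma\in(0,1/2)$ if and only if $n^{1/(2-2\gamma)}\ll m\ll n^{1/(2\gamma)}$.

\bigskip\noindent
\textsl{AMS 2020 subject classifications}: 62G20, 62G30, 62H05, 60F17\\
\textsl{Keywords}: Empirical beta copula, Empirical Bernstein copula, Checkerboard copula, H\"older space, L\'evy modulus, Weak convergence
\end{abstract}

\section{Introduction}

Let $\vX_i=(X_{i,1},\ldots,X_{i,d})$, $i\in\{1,\ldots,n\}$, be a random sample from a distribution on $\bbR^d$, $d\ge2$, with continuous margins $F_1,\ldots,F_d$ and copula $C$. Write $R_{i,j}$ for the rank of $X_{i,j}$ in the $j$th component sample. The empirical copula and its multilinear interpolation, the empirical checkerboard copula, are
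\[
 \bbC_n(\vu)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\indic\{R_{i,j}\le nu_j\},\qquad
 \bbC_n^\#(\vu)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\min\{(nu_j-R_{i,j}+1)_+,1\},
\]
for $\vu\in[0,1]^d$. Given degrees $\vm\in\bbN^d$, with minimum $m_*$ and maximum $m^*$, the Bernstein polynomial of a function $f$ on $[0,1]^d$ is
\[
 B_{\vm}(f)(\vu)=\sum_{s_1=0}^{m_1}\cdots\sum_{s_d=0}^{m_d}f\Bigl(\frac{s_1}{m_1},\ldots,\frac{s_d}{m_d}\Bigr)\prod_{j=1}^d\binom{m_j}{s_j}u_j^{s_j}(1-u_j)^{m_j-s_j}.
\]
We write $B_m$ when all degrees equal $m$. The estimator $B_{\vm}(\bbC_n)$ is the \emph{empirical Bernstein copula} of Sancetta and Satchell~\cite{SS}, and $\bbC_n^\beta=B_n(\bbC_n)$ is the \emph{empirical beta copula} of Segers et al.~\cite{SST}. The four estimators give rise to the processes
\begin{align*}
 \bbG_n&=\sqrt n(\bbC_n-C), & \bbG_n^\#&=\sqrt n(\bbC_n^\#-C),\\
 \bbG_{n,\vm}&=\sqrt n\{B_{\vm}(\bbC_n)-C\}, & \bbG_n^\beta&=\sqrt n(\bbC_n^\beta-C).
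\end{align*}

If $C$ has continuous first-order partial derivatives in the sense of Condition~\ref{cond:S} below, then $\bbG_n$ converges weakly to a Gaussian process $\bbG^C$ (Segers~\cite{Segers}). Theorem~3.6 of Segers et al.~\cite{SST} states that $\bbG_{n,\vm}-\bbG_n$ tends to zero in probability, uniformly on the cube, if $\liminf m_*/n>0$. For $m_*\gg\sqrt n$ it gives the same conclusion at points near which the derivatives are Lipschitz, improving on Janssen et al.~\cite{JSV}. Kojadinovic and Yi~\cite{KY} extended the uniform statement to other smoothing distributions with variance $O(1/n)$, and Kojadinovic~\cite{Koj} added an almost sure rate. Choudhury et al.~\cite{CDG} treat checkerboard copulas on coarser grids, also in the supremum norm. The strongest topology for which we know of a limit theorem for $\bbG_n^\beta$ is that of Berghaus and Segers~\cite{BS}. Building on Berghaus et al.~\cite{BBV}, and assuming a bound on the second-order derivatives, they divide the process by a power $\gamma<1/2$ of the distance to the part of the boundary on which all copulas agree.

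Such a weight controls the increments of the process from the boundary. A H\"older norm controls all increments. H\"older limit theorems go back to Lamperti~\cite{Lamperti} for partial sums; see Ra\v{c}kauskas and Suquet~\cite{RS} for general moduli and Hamadouche~\cite{Ham} for smoothed univariate empirical processes. For ranks, H\"older estimates were used by Freire et al.~\cite{FST} in the case of two independent variables, but we know of no H\"older limit theorem for a general copula.

Our main result, Theorem~\ref{thm:main}, covers every copula satisfying Condition~\ref{cond:S}, every modulus of continuity $\rho$ and all degrees with $m_*\to\infty$. The process $\bbG_{n,\vm}$ converges weakly in the H\"older space $H_\rho$ if and only if
\[
 \bbG^C\in H_\rho\ \text{almost surely},\qquad \sqrt n\{B_{\vm}(C)-C\}\ \text{converges in }H_\rho,\qquad \sqrt n\,\rho(1/m^*)\to\infty .
\]
The supremum norm corresponds to a constant modulus. The three conditions can often be made explicit.
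\begin{itemize}
\item The critical H\"older exponent of $\bbG_n^\beta$ is the H\"older exponent of the weighted derivatives of $C$, capped at $1/2$ (Corollary~\ref{cor:beta}). Convergence below this exponent also holds for geometrically mixing time series, and it implies the theorem of~\cite{BS}.
\item Under the second-order condition of~\cite{BS}, $\bbG_n^\beta$ converges in $H_\rho$ if and only if $\sqrt{h\log(1/h)}=o\{\rho(h)\}$. Under the same condition, uniform convergence of $\bbG_{n,\vm}$ to $\bbG^C$ holds if and only if $m_j\gg\sqrt n$ for each variable that is not independent of the others (Corollary~\ref{cor:degrees}).
\item If, in addition, $C$ is tail dependent, then convergence to $\bbG^C$ holds for all exponents $\gamma<1/2$ if and only if every degree is $n^{1+o(1)}$. This gives an asymptotic reason for the choice of degree made by the empirical beta copula.
\end{itemize}

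Section~\ref{sec:prelim} collects the properties of Bernstein polynomials in H\"older spaces that we need. The limit theorems are proved in Section~\ref{sec:asym}. Section~\ref{sec:examples} contains two examples, the second of which shows that the condition on the bias cannot be dropped, even for the empirical beta copula. Section~\ref{sec:concl} discusses the scope of the results. Two comparison inequalities and an inverse approximation theorem are proved in the appendices.

\section{Bernstein polynomials in H\"older spaces}
\label{sec:prelim}

Throughout, $|\cdot|$ is the $L_1$-norm on $\bbR^d$, for which every copula is $1$-Lipschitz, and $\varphi(s)=\sqrt{s(1-s)}$. The letters $K$ and $c$ stand for positive constants that may change from line to line. The arrow $\rightsquigarrow$ denotes weak convergence, and $a_n\ll b_n$ means $a_n/b_n\to0$.

\subsection{H\"older spaces}

A \emph{modulus} is a concave, nondecreasing function $\rho$ on $[0,\infty)$ such that $\rho(0)=0$ and $\rho(h)/h\to\infty$ as $h\downarrow0$. Examples are $h^\gamma$ for $0\le\gamma<1$, where $h^0=\indic\{h>0\}$, and \emph{L\'evy's modulus}
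\[
 \ell(h)=\sqrt{h\log(ed/h)}\quad(0<h\le d),\qquad \ell(h)=\ell(d)\quad(h>d).
\]
Relations such as $\ell=o(\rho)$ refer to $h\downarrow0$. By concavity, $\rho(s)\le\rho(h)\max(1,s/h)$ for $s,h>0$. For $f\colon[0,1]^d\to\bbR$, put
\[
 \omega_\rho(f,\delta)=\sup_{0<|\vu-\vv|\le\delta}\frac{|f(\vu)-f(\vv)|}{\rho(|\vu-\vv|)},\qquad \|f\|_\rho=\omega_\rho(f,d).
\]
The H\"older space $H_\rho$ consists of all $f$ with $f(\boldsymbol0)=0$ and $\omega_\rho(f,\delta)\to0$ as $\delta\downarrow0$. It is a Banach space under $\|\cdot\|_\rho$, and its elements satisfy
\begin{equation}\label{eq:norms}
 \|f\|_\infty\le\rho(d)\|f\|_\rho,\qquad \|f\|_\rho\le\omega_\rho(f,\delta)+2\|f\|_\infty/\rho(\delta).
\end{equation}
For $\rho(h)=h^\gamma$ we write $H^\gamma$ and $\|\cdot\|_\gamma$. Thus $H^0$ is the space of continuous functions vanishing at the origin, with the uniform topology.

The processes $\bbG_n^\#$ and $\bbG_{n,\vm}$ are Lipschitz, so they belong to every $H_\rho$. As $H_\rho$ is closed in the space of all $f$ with $f(\boldsymbol0)=0$ and $\|f\|_\rho<\infty$, using that larger space would give the same notion of weak convergence. We also note that, since $\min(1,h/s)\le\rho(h)/\rho(s)$,
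\begin{equation}\label{eq:interp}
 \|f\|_\rho\le 2As/\rho(s)\qquad\text{if $f$ is $A$-Lipschitz and $\|f\|_\infty\le As$.}
\end{equation}

\subsection{Approximation and a criterion for weak convergence}

Let $\xi_{i,j}$ be independent uniform variables on $[0,1]$, independent of the data, and let $\vS(\vu)$ have coordinates $S_j(u_j)=m_j^{-1}\sum_{i=1}^{m_j}\indic\{\xi_{i,j}\le u_j\}$. Then
\begin{equation}\label{eq:coupling}
 B_{\vm}(f)(\vu)=\E f\{\vS(\vu)\},\qquad \E|\vS(\vu)-\vS(\vv)|=|\vu-\vv|,\qquad \Var S_j(u_j)=\varphi(u_j)^2/m_j .
\end{equation}
This coupling is a classical way to see that Bernstein polynomials preserve concave moduli of continuity; compare Lindvall~\cite{Lindvall}.

\begin{Lem}\label{lem:approx}
For $f\in H_\rho$, $\delta>0$ and $r=d/\sqrt{m_*}$,
\[
 \|B_{\vm}(f)-f\|_\rho\le2\omega_\rho(f,\delta)+\frac{4\|f\|_\infty}{\delta}\,\frac r{\rho(r)}.
\]
\end{Lem}

\begin{proof}
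The increments of $f$ over a distance $s$ are bounded by the concave, nondecreasing function $\theta(s)=\omega_\rho(f,\delta)\rho(s)+2\|f\|_\infty s/\delta$. By \eqref{eq:coupling} and Jensen's inequality, so are those of $B_{\vm}(f)$, and $\|B_{\vm}(f)-f\|_\infty\le\theta(r)$. An increment of $B_{\vm}(f)-f$ over a distance $h$ is thus at most $2\theta(h\wedge r)$. Since $\theta/\rho$ is nondecreasing, this is at most $2\rho(h)\theta(r)/\rho(r)$.
\end{proof}

In particular, the polynomials in $H_\rho$ are dense. Hence $H_\rho$ is separable, and its Borel $\sigma$-field is generated by the point evaluations. The following criterion is of a standard type; compare~\cite{RS}.

\begin{Lem}\label{lem:tight}
Let $Y_n$ and $Y$ be random elements of $H_\rho$. Then $Y_n\rightsquigarrow Y$ in $H_\rho$ if and only if $Y_n\rightsquigarrow Y$ in $H^0$ and
\begin{equation}\label{eq:equi}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}\Pr\{\omega_\rho(Y_n,\delta)\ge\eps\}=0\qquad\text{for all }\eps>0.
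\end{equation}
In that case, $\|B_{\vm}(Y_n)-Y_n\|_\rho=o_P(1)$ whenever $m_*=m_*(n)\to\infty$.
\end{Lem}

\begin{proof}
Necessity follows from \eqref{eq:norms} and the portmanteau theorem. For sufficiency, note that $B_k$ is continuous from $H^0$ to $H_\rho$, so that $B_k(Y_n)\rightsquigarrow B_k(Y)$ in $H_\rho$ for fixed $k$. By Lemma~\ref{lem:approx}, $B_k(Y)\to Y$ in $H_\rho$ and $\limsup_n\Pr\{\|B_k(Y_n)-Y_n\|_\rho\ge\eps\}\to0$ as $k\to\infty$. Therefore $Y_n\rightsquigarrow Y$ in $H_\rho$. The last claim also follows from Lemma~\ref{lem:approx} and \eqref{eq:equi}.
\end{proof}

\subsection{The rounding error}

Without ties, $\bbC_n^\#$ is a copula that agrees with $\bbC_n$ on the grid $\{0,1/n,\ldots,1\}^d$, and $\|\bbC_n-\bbC_n^\#\|_\infty\le d/n$. This difference is negligible in the supremum norm. In a H\"older norm it puts an upper bound on the degrees. By the $j$th \emph{edge} we mean the set of $\vu$ with $u_k=1$ for all $k\ne j$.

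\begin{Prop}\label{prop:round}
Suppose that there are no ties.
\begin{enumerate}[(i)]
\item We have $\sqrt n\,\|B_{\vm}(\bbC_n-\bbC_n^\#)\|_\rho\le4d/\{\sqrt n\,\rho(1/m^*)\}$.
\item On the $j$th edge, $\bbG_{n,\vm}$ is nonrandom and bounded by $n^{-1/2}$. If $m_j\ge2n$, its values at $u_j=1-1/m_j$ and $u_j=1$ differ by at least $1/(6\sqrt n)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) For any bounded $f$, the polynomial $B_{\vm}(f)$ is $2m^*\|f\|_\infty$-Lipschitz. Apply \eqref{eq:interp} with $s=1/m^*$.

(ii) On the edge, $\bbC_n(\vu)=\lfloor nu_j\rfloor/n$. Hence $-\sqrt n\,\bbG_{n,\vm}(\vu)$ is the expected fractional part of $nS_j(u_j)$, which is zero at $u_j=1$. At $u_j=1-1/m_j$, the event $S_j(u_j)=1-1/m_j$ has probability $(1-1/m_j)^{m_j-1}\ge1/e$, and on this event the fractional part is $1-n/m_j\ge1/2$.
\end{proof}

\section{H\"older asymptotics for the empirical beta and Bernstein copulas}
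\label{sec:asym}

The following condition of Segers~\cite{Segers} is the one imposed in~\cite{SST}. It is assumed throughout this section.

\begin{Cond}\label{cond:S}
For every $j$, the derivative $\dot C_j=\partial C/\partial u_j$ exists and is continuous on $\{\vu\in[0,1]^d\colon0<u_j<1\}$.
\end{Cond}

Put $\dot C_j(\vu)=0$ if $u_j\in\{0,1\}$, and $\nabla C=(\dot C_1,\ldots,\dot C_d)$. Then $0\le\dot C_j\le1$. A coordinate that moves along a segment in the cube lies in $(0,1)$ at interior points of the segment, so
\begin{equation}\label{eq:ftc}
 C(\vv)-C(\vu)=\int_0^1\langle\nabla C\{\vu+t(\vv-\vu)\},\vv-\vu\rangle\,\dd t,\qquad \vu,\vv\in[0,1]^d.
\end{equation}
The regularity of the gradient will be measured by
\[
 \kappa(h)=\max_j\sup_{|\vu-\vv|\le h}\varphi(u_j)\,|\dot C_j(\vu)-\dot C_j(\vv)|,\qquad
 \gamma_C=\sup\{\gamma\in[0,1/2]\colon\kappa(h)=O(h^\gamma)\}.
\]

As in~\cite{SST}, we separate a stochastic term from a bias term. Since $\bbG_n$ is discontinuous, its role is taken over by $\bbG_n^\#$, at the price of the rounding error of Proposition~\ref{prop:round}:
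\begin{equation}\label{eq:decomp}
 \bbG_{n,\vm}=B_{\vm}(\bbG_n^\#)+\sqrt n\,b_{\vm}+\sqrt n\,B_{\vm}(\bbC_n-\bbC_n^\#),\qquad b_{\vm}=B_{\vm}(C)-C.
\end{equation}
Subsection~\ref{subsec:limit} concerns the limit process, and Subsections~\ref{subsec:stoch} and~\ref{subsec:bias} concern the first two terms of \eqref{eq:decomp}. The main theorem follows in Subsection~\ref{subsec:main}.

\subsection{Limit process}
\label{subsec:limit}

Let $P$ be the probability measure with distribution function $C$, and let $\|\cdot\|_2$ be the norm of $L^2(P)$. Let $\bbW$ be the centered Gaussian process on $L^2(P)$ with covariance $\E\{\bbW(f)\bbW(g)\}=P(fg)$. Take a continuous version of $\bbU(\vu)=\bbW\{\indic_{[\boldsymbol0,\vu]}-C(\vu)\}$, and let $\bbU_j$ be its restriction to the $j$th edge, a Brownian bridge. By Proposition~3.1 of~\cite{Segers}, for a random sample,
\begin{equation}\label{eq:segers}
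 \bbG_n^\#\rightsquigarrow\bbG^C\quad\text{in }H^0,\qquad\bbG^C(\vu)=\bbU(\vu)-\sum_{j=1}^d\dot C_j(\vu)\bbU_j(u_j).
\end{equation}

We use the classical theorems of Dudley, Fernique and Sudakov on Gaussian processes, for which we refer to Ledoux and Talagrand~\cite{LT}. In particular, a continuous, centered Gaussian process $Y$ on the cube with $\Var\{Y(\vu)-Y(\vv)\}\le K|\vu-\vv|$ satisfies $\E\|Y\|_\ell<\infty$. This applies to $\bbU$. For $\vw,\vw'\in[0,1]^d$, define
\[
 f_{\vw,\vw'}(\vz)=\sum_{j=1}^d\{\dot C_j(\vw)-\dot C_j(\vw')\}\,(\indic\{z_j\le w_j\}-w_j),
\]
and take the version $\bbW(f_{\vw,\vw'})=\sum_j\{\dot C_j(\vw)-\dot C_j(\vw')\}\bbU_j(w_j)$. From \eqref{eq:segers},
\begin{equation}\label{eq:GW}
 \bigl|\bbG^C(\vw)-\bbG^C(\vw')+\bbW(f_{\vw,\vw'})\bigr|\le(d+1)\|\bbU\|_\ell\,\ell(|\vw-\vw'|).
\end{equation}

\begin{Prop}\label{prop:limit}
\begin{enumerate}[(i)]
\item If $\bbG^C\in H_\rho$ almost surely, then $\ell=o(\rho)$ and
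\[
 \Gamma(\delta):=\E\sup_{0<|\vw-\vw'|\le\delta}\frac{|\bbW(f_{\vw,\vw'})|}{\rho(|\vw-\vw'|)}\to0,\qquad\delta\downarrow0.
\]
\item If $\ell(h)+\kappa(h)\sqrt{\log\log(1/h)}=o\{\rho(h)\}$, then $\bbG^C\in H_\rho$ almost surely.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Fernique's theorem and dominated convergence give $\E\omega_\rho(\bbG^C,\delta)\to0$. By \eqref{eq:GW}, it suffices to prove that $\ell=o(\rho)$. Setting $u_3=\cdots=u_d=1$, we may assume $d=2$.

The continuous function $\dot C_1(1/2,\cdot)$ runs from $0$ to $1$. Hence there are $v\in(0,1)$ and a nondegenerate compact interval $I\subset(0,1)$ on which $1/4\le\dot C_1(\cdot,v)\le3/4$. For small $h$, the interval $I$ contains $N\ge c/h$ disjoint intervals $(s_i,s_i+h]$, and $\dot C_2(\cdot,v)$ changes by at most $1/4$ over each of them. We have $\bbG^C(s,v)=\bbW(g_s)$, where, up to an additive constant,
\[
 g_s(\vz)=\indic\{z_1\le s,z_2\le v\}-\dot C_1(s,v)\indic\{z_1\le s\}-\dot C_2(s,v)\indic\{z_2\le v\}.
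\]
Put $e_i=g_{s_i+h}-g_{s_i}$ and let $k\ne i$. On the strip $s_i<z_1\le s_i+h$, the function $e_i-e_k$ has the form $\beta\indic\{z_2\le v\}+\beta'$ with $\beta\ge1/2$. The strip has probability $h$, and the conditional probability of $\{z_2\le v\}$ given the strip lies in $[1/4,3/4]$. Therefore $\|e_i-e_k\|_2^2\ge3h/64$. By Sudakov's minoration,
\[
 \rho(h)\,\E\omega_\rho(\bbG^C,h)\ge\E\max_i\bbW(e_i)\ge c\sqrt{h\log N}\ge c\,\ell(h).
\]

(ii) Let $h=|\vw-\vw'|$ be small. If $\min(w_j,1-w_j)\le h$, then $|\bbU_j(w_j)|\le\|\bbU\|_\ell\,\ell(h)$. Otherwise, the law of the iterated logarithm at $0$ and $1$ gives $|\bbU_j(w_j)|\le M\varphi(w_j)\sqrt{\log\log(1/h)}$, with an almost surely finite $M$ that does not depend on $\vw$ or $h$. Thus $\bbW(f_{\vw,\vw'})=o\{\rho(h)\}$ uniformly, and \eqref{eq:GW} completes the proof.
\end{proof}

Since $\E|\bbW(f)|=\sqrt{2/\pi}\,\|f\|_2$, the definition of $\Gamma$ also gives
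\begin{equation}\label{eq:L2}
 \|f_{\vw,\vw'}\|_2\le2\Gamma(h)\rho(h),\qquad|\vw-\vw'|\le h.
\end{equation}

\subsection{Stochastic term}
\label{subsec:stoch}

Let $P_n$ be the empirical measure of the vectors $\vU_i=(F_1(X_{i,1}),\ldots,F_d(X_{i,d}))$, and let $\alpha_n=\sqrt n(P_n-P)$. A point $\vx$ divides the cube into the orthants
\[
 O_\sigma(\vx)=\{\vz\colon\indic\{z_j\le x_j\}=\sigma_j\text{ for all }j\},\qquad\sigma\in\{0,1\}^d.
\]
Put $Z_\sigma(\vx)=\alpha_n\{O_\sigma(\vx)\}$. For $\sigma=(1,\ldots,1)$ this is the ordinary empirical process, which we denote by $Z$. Every $Z_\sigma$ is a signed sum of at most $2^d$ margins of $Z$. If $\vG_n(\vx)$ is the vector of marginal distribution functions of $P_n$ at $\vx$, then
\begin{equation}\label{eq:bary}
 \vx=\sum_\sigma P\{O_\sigma(\vx)\}\,\sigma,\qquad \vG_n(\vx)=\vx+n^{-1/2}\sum_\sigma Z_\sigma(\vx)\,\sigma,\qquad\sum_\sigma Z_\sigma(\vx)=0.
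\end{equation}

The usual analysis of the empirical copula process linearizes $C$ along the segment from $\vx$ to $\vG_n(\vx)$. This pairs the gradient at one point with the empirical margins at another. Regularity of $\bbG^C$ controls the pairing only at a common point, and cancellations between the coordinates can be essential, as Subsection~\ref{subsec:counter} will show. We therefore replace the segment by a polygonal path that uses the displacements in \eqref{eq:bary} one at a time, \emph{in order of increasing size}. When a displacement is used, the distance already travelled is then too short to have reduced it by much.

Let $\lambda$ be a modulus and let $1/n\le h_n\to0$ be such that, for all large $n$,
\begin{equation}\label{eq:cutoff}
 \sqrt n\,h\le2\lambda(h)\quad(h\le h_n),\qquad\lambda(h)\le\sqrt{nh_nh}\quad(h\ge h_n).
\end{equation}
This holds for $\lambda=\ell$ with $h_n=(\log n)/n$, and for $\lambda(h)=h^\mu$, $0<\mu<1/2$, with $h_n=n^{-1/(2-2\mu)}$. Define
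\begin{align*}
 \Lambda_n&=\max_\sigma\sup_{\vx,\vy}\frac{|Z_\sigma(\vx)-Z_\sigma(\vy)|}{\lambda(|\vx-\vy|\vee h_n)},\\
 T_n(s)&=\sup_{|\vw-\vw'|\le s}\Bigl\{\|f_{\vw,\vw'}\|_2+\max_\sigma\bigl|\alpha_n(f_{\vw,\vw'}\indic_{O_\sigma(\vw)})\bigr|\Bigr\}.
\end{align*}
The next lemma does not require the observations to be independent.

\begin{Lem}\label{lem:path}
Suppose that there are no ties. For every $L>0$ there are $K\ge1$, $\delta_0>0$ and $n_0$ such that, for $n\ge n_0$, almost surely on the event $\{\Lambda_n\le L\}$,
\[
 |\bbG_n^\#(\vu)-\bbG_n^\#(\vv)|\le K\lambda(h)+KT_n(Kh)\,\indic\{h\ge h_n\}\qquad\text{whenever }h=|\vu-\vv|\le\delta_0.
\]
\end{Lem}

\begin{proof}
Constants may depend on $d$, $L$ and $\lambda$. We take $n$ large and $\delta_0$ small. Almost surely, all $\vU_i$ lie in the open cube. Then $Z_\sigma(\boldsymbol0)=0$, and so $\|Z_\sigma\|_\infty\le K$.

\emph{Step 1: reduction.} The process $\bbG_n^\#$ is $2\sqrt n$-Lipschitz, so \eqref{eq:cutoff} settles the case $h<h_n$. Let $h\ge h_n$, and round $\vu,\vv$ down to grid points $\bar\vu,\bar\vv$. This changes the increment by at most $4d/\sqrt n\le8d\lambda(h)$, and $|\bar\vu-\bar\vv|\le(d+1)h$. Let $x_j$ be the order statistic of rank $n\bar u_j$ among $U_{1,j},\ldots,U_{n,j}$, with $x_j=0$ if $\bar u_j=0$. Define $\vy$ from $\bar\vv$ in the same way. Then $\vG_n(\vx)=\bar\vu$ and
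\[
 \bbG_n^\#(\bar\vu)=Z(\vx)-D(\vx),\qquad D(\vx):=\sqrt n\,[C\{\vG_n(\vx)\}-C(\vx)],
\]
and likewise for $\bar\vv$ and $\vy$. By \eqref{eq:bary} and \eqref{eq:cutoff}, the number $s=|\vx-\vy|\vee h$ satisfies
\[
 s\le(d+1)h+Kn^{-1/2}\lambda(s)\le(d+1)h+K\sqrt{hs}.
\]
It follows that
\begin{equation}\label{eq:close}
 |\vx-\vy|\le Kh,\qquad\max_\sigma|Z_\sigma(\vx)-Z_\sigma(\vy)|\le K\lambda(h)\le K\sqrt n\,h.
\end{equation}
It remains to bound $D(\vx)-D(\vy)$.

\emph{Step 2: two paths.} Choose a vertex $\sigma^0$ with $P\{O_{\sigma^0}(\vx)\}\ge2^{-d}$. Number the other $N=2^d-1$ vertices so that
\[
 |Z_{\sigma^1}(\vx)|\le\cdots\le|Z_{\sigma^N}(\vx)|.
\]
For $k\in\{1,\ldots,N\}$ and $t\in[0,1]$, put
\[
 \vw_{k,t}=\vx+n^{-1/2}\Bigl\{\sum_{i=1}^{k-1}Z_{\sigma^i}(\vx)(\sigma^i-\sigma^0)+tZ_{\sigma^k}(\vx)(\sigma^k-\sigma^0)\Bigr\}.
\]
Define $\vw'_{k,t}$ by the same formula with $\vy$ in place of $\vx$, keeping the numbering of the vertices. By \eqref{eq:bary}, these paths run from $\vx$ to $\vG_n(\vx)$ and from $\vy$ to $\vG_n(\vy)$.

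Both paths stay in the cube. Indeed, each of their points is an affine combination of the vertices. For $i\ge1$, the weight of $\sigma^i$ lies between the $P$-measure and the $P_n$-measure of an orthant. The weight of $\sigma^0$ is at least $2^{-d}-Kh-Kn^{-1/2}>0$.

Moreover, $|\vw_{k,t}-\vw'_{k,t}|\le Kh$ by \eqref{eq:close}. Apply \eqref{eq:ftc} to each side of the two paths, and use \eqref{eq:close} to replace $Z_{\sigma^k}(\vy)$ by $Z_{\sigma^k}(\vx)$. This gives
\begin{equation}\label{eq:sumk}
 |D(\vx)-D(\vy)|\le K\lambda(h)+\sum_{k=1}^N\int_0^1|Z_{\sigma^k}(\vx)|\,\bigl|\langle\nabla C(\vw_{k,t})-\nabla C(\vw'_{k,t}),\sigma^k-\sigma^0\rangle\bigr|\,\dd t.
\end{equation}

\emph{Step 3: moving the base point.} Fix $k$ and $t$, and write $\vw=\vw_{k,t}$, $\vw'=\vw'_{k,t}$ and $z=|Z_{\sigma^k}(\vx)|$. Because of the numbering, $|\vw-\vx|\le dNz/\sqrt n$. By \eqref{eq:cutoff},
\begin{align*}
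 z&\le|Z_{\sigma^k}(\vw)|+L\sqrt{nh_n(|\vw-\vx|+h_n)}\\
 &\le|Z_{\sigma^k}(\vw)|+K(z\sqrt n\,h_n)^{1/2}+L\sqrt n\,h_n
 \le|Z_{\sigma^k}(\vw)|+z/2+K\sqrt n\,h_n.
\end{align*}
Since $\sqrt n\,h_n\le2\lambda(h)$, we obtain $z\le2|Z_{\sigma^k}(\vw)|+K\lambda(h)$.

\emph{Step 4: conclusion.} Put $\va=\nabla C(\vw)-\nabla C(\vw')$. On $O_\sigma(\vw)$, the function $f_{\vw,\vw'}$ takes the constant value $\langle\va,\sigma-\vw\rangle$. Consequently,
\begin{equation}\label{eq:orthant}
 \alpha_n(f_{\vw,\vw'}\indic_{O_\sigma(\vw)})=\langle\va,\sigma-\vw\rangle Z_\sigma(\vw).
\end{equation}
Also, $P\{O_{\sigma^0}(\vw)\}\ge2^{-d}-Kn^{-1/2}\ge2^{-d-1}$, so that $|\langle\va,\sigma^0-\vw\rangle|\le K\|f_{\vw,\vw'}\|_2$. Write $\sigma^k-\sigma^0=(\sigma^k-\vw)-(\sigma^0-\vw)$ and recall that $|\va|\le d$. By Step~3, the integrand in \eqref{eq:sumk} is at most
\[
 2\bigl|\alpha_n(f_{\vw,\vw'}\indic_{O_{\sigma^k}(\vw)})\bigr|+K\|f_{\vw,\vw'}\|_2+K\lambda(h)\le KT_n(Kh)+K\lambda(h).\qedhere
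\]
\end{proof}

For a random sample, $T_n$ can be compared with the Gaussian quantity $\Gamma$. No assumption is then needed beyond the one without which the statement makes no sense.

\begin{Prop}\label{prop:checker}
For a random sample, $\bbG_n^\#\rightsquigarrow\bbG^C$ in $H_\rho$ as soon as $\bbG^C\in H_\rho$ almost surely.
\end{Prop}

\begin{proof}
By \eqref{eq:segers} and Lemma~\ref{lem:tight}, we need only verify \eqref{eq:equi}. Take $\lambda=\ell$ and $h_n=(\log n)/n$.

First we show that $\Lambda_n=O_P(1)$. Let $M_n(a)$ be the supremum of $|Z(\vx)-Z(\vy)|$ over $\max_j|x_j-y_j|\le a$. Proposition~A.1 of~\cite{Segers} states that, for $0<a\le1/2$ and $t>0$,
\[
 \Pr\{M_n(a)\ge t\}\le\frac{K_1}a\exp\Bigl\{-\frac{K_2t^2}a\,\psi\Bigl(\frac t{\sqrt n\,a}\Bigr)\Bigr\},
\]
where $K_1,K_2>0$ depend only on $d$, and $\psi(x)=2x^{-2}\{(1+x)\log(1+x)-x\}\ge1/(1+x)$. For $a\ge h_n$ and $t=L\ell(a)$, the argument of $\psi$ is at most $L$, so the bound is at most $K_1a^{K_2L^2/(1+L)-1}$. The sum of these bounds over the dyadic $a\in[h_n,1/2]$ tends to zero as $L\to\infty$, uniformly in large $n$. As all increments of $Z$ are at most $2M_n(1/2)$, the claim follows.

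Now fix $L$ and work on the event $\{\Lambda_n\le L\}$. Put
\[
 g_{\vw,\vw'}=\frac{f_{\vw,\vw'}}{\rho(|\vw-\vw'|\vee h_n)},\qquad
 \Xi_n(\delta)=\max_\sigma\sup_{|\vw-\vw'|\le\delta}\bigl|\alpha_n(g_{\vw,\vw'}\indic_{O_\sigma(\vw)})\bigr|.
\]
Lemma~\ref{lem:path}, inequality \eqref{eq:L2} and $\rho(Kh)\le K\rho(h)$ give, for $\delta\le\delta_0$ and large $n$,
\begin{equation}\label{eq:omega}
 \omega_\rho(\bbG_n^\#,\delta)\le K\Bigl\{\sup_{h\le\delta}\frac{\ell(h)}{\rho(h)}+\Gamma(K\delta)+\Xi_n(K\delta)\Bigr\}.
\end{equation}
By Proposition~\ref{prop:limit}(i), the first two terms vanish as $\delta\downarrow0$, and $\eps_n:=\ell(h_n)/\rho(h_n)\to0$.

To bound $\Xi_n(\delta)$, we discretize. Each function $g_{\vw,\vw'}\indic_{O_\sigma(\vw)}$ equals $q\indic_{O_\sigma(\vw)}$ for a nonrandom number $q=q(\sigma,\vw,\vw')$ with $|q|\le d/\rho(h_n)$. Divide the cube into $n^d$ cells of side $1/n$; their diameter is at most $h_n$. For each $\sigma$ and each cell, consider the pairs with $\vw$ in the cell and $|\vw-\vw'|\le\delta$, and select one for which $|q|$ is at least half its supremum. The selected functions form a nonrandom class $\mathcal T$ with at most $(2n)^d$ members, and on $\{\Lambda_n\le L\}$,
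\[
 \Xi_n(\delta)\le2\max_{g\in\mathcal T}|\alpha_n(g)|+dL\eps_n.
\]
Lemma~\ref{lem:finite} in Appendix~\ref{app:gauss} replaces $\alpha_n$ by $\bbW$, and Lemma~\ref{lem:mult} removes the orthants. Together they yield
\[
 \E\max_{g\in\mathcal T}|\alpha_n(g)|\le K\E\max_{g\in\mathcal T}|\bbW(g)|+\frac{K\log n}{\sqrt n\,\rho(h_n)}\le K\Gamma(\delta)+K\eps_n.
\]
Insert this in \eqref{eq:omega} and apply Markov's inequality. Letting $n\to\infty$, $\delta\downarrow0$ and $L\to\infty$, in this order, gives \eqref{eq:equi}.
\end{proof}

Lemma~\ref{lem:path} also applies to time series. We say that the data are \emph{geometrically mixing} if they form a strictly stationary sequence, almost surely without ties, whose strong mixing coefficients are $O(a^k)$ for some $a<1$. This is the setting of~\cite{BS}. In this setting, Proposition~4.4 of~\cite{BBV} shows that $Z$ converges weakly to a continuous process and that
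\begin{equation}\label{eq:BBV}
 \sup_{|\vx-\vy|\le\delta_n}\frac{|Z(\vx)-Z(\vy)|}{|\vx-\vy|^\mu\vee n^{-\mu}}=o_P(1)\qquad\text{for all }\mu\in(0,1/2)\text{ and }\delta_n\to0.
\end{equation}
By B\"ucher and Volgushev~\cite{BV}, $\bbG_n$ then converges weakly, for the supremum norm, to a continuous Gaussian process $\bbG$.

\begin{Prop}\label{prop:mixing}
For geometrically mixing data, $\bbG_n^\#\rightsquigarrow\bbG$ in $H^\gamma$ for every $\gamma\in[0,\gamma_C)$.
\end{Prop}

\begin{proof}
Choose $\gamma'\in(\gamma,\gamma_C)$ and $\mu<1/2$ such that $\eta=\gamma'+\mu-1/2>\gamma$. Take $\lambda(h)=h^\mu$. By \eqref{eq:BBV} and $\|Z\|_\infty=O_P(1)$, we have $\Lambda_n=O_P(\delta_n^{-\mu})$ for every positive sequence $\delta_n\to0$. Hence $\Lambda_n=O_P(1)$.

Suppose that $\Lambda_n\le L$ and $|\vw-\vw'|\le s$, where $h_n\le s\le1$. Put $t_j=\min(w_j,1-w_j)$ and $\va=\nabla C(\vw)-\nabla C(\vw')$. Either $|\sigma_j-w_j|=t_j$, or moving $w_j$ by $t_j$ to the boundary turns $O_\sigma(\vw)$ into a null set. In both cases,
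\[
 |\sigma_j-w_j|\,|Z_\sigma(\vw)|\le K(t_j\vee s)^\mu.
\]
Furthermore, $|a_j|\le\min(1,Ks^{\gamma'}t_j^{-1/2})$ and $\|f_{\vw,\vw'}\|_2\le d\kappa(s)$. By \eqref{eq:orthant}, treating $t_j\le s$ and $t_j>s$ separately, $T_n(s)\le Ks^\eta$. Lemma~\ref{lem:path} and \eqref{eq:norms} now give $\|\bbG_n^\#\|_\eta=O_P(1)$. This implies \eqref{eq:equi} for the modulus $h^\gamma$. It also implies $\|\bbG\|_\eta<\infty$ almost surely, because the balls of $\|\cdot\|_\eta$ are closed in $H^0$. Apply Lemma~\ref{lem:tight}.
\end{proof}

\subsection{Bias term}
\label{subsec:bias}

The bias $b_{\vm}$ is $2$-Lipschitz by \eqref{eq:coupling}. Proposition~3.4 of~\cite{SST} states that $\|b_{\vm}\|_\infty=o(m_*^{-1/2})$ as $m_*\to\infty$. We extend this to H\"older norms and give a converse.

\begin{Prop}\label{prop:bias1}
\begin{enumerate}[(i)]
\item If $\kappa(h)+\sqrt h=o\{\rho(h)\}$, then $\|b_{\vm}\|_\rho=o(m_*^{-1/2})$ as $m_*\to\infty$.
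\item If $0<\gamma<1/2$ and $\|B_m(C)-C\|_\gamma=O(m^{-1/2})$, then $\gamma\le\gamma_C$.
\end{enumerate}
\end{Prop}

\begin{proof}
Part (ii) is proved in Appendix~\ref{app:inverse}. For (i), by \eqref{eq:norms} and the result just quoted, it suffices to show that $\sup_{\vm}\omega_\rho(\sqrt{m_*}\,b_{\vm},\delta)\to0$ as $\delta\downarrow0$.

Let $h=|\vu-\vv|$. If $h\le1/m_*$, then $\sqrt{m_*}\,|b_{\vm}(\vu)-b_{\vm}(\vv)|\le2\sqrt h$. Suppose that $h>1/m_*$. Put $\vu^t=\vu+t\{\vS(\vu)-\vu\}$ and define $\vv^t$ likewise. The variable $S_j(u_j)-S_j(v_j)$ has variance at most $|u_j-v_j|/m_j$, so \eqref{eq:ftc} gives
\[
 |b_{\vm}(\vu)-b_{\vm}(\vv)|\le\sqrt{dh/m_*}+\sum_{j=1}^d\int_0^1\E\bigl\{|\dot C_j(\vu^t)-\dot C_j(\vv^t)|\,|S_j(u_j)-u_j|\bigr\}\,\dd t.
\]
Terms with $u_j\in\{0,1\}$ vanish. For the others, concavity of $\varphi^2$ gives $\varphi(u_j^t)\ge\sqrt{1-t}\,\varphi(u_j)$. Further, $|\vu^t-\vv^t|\le M:=h+|\vS(\vu)-\vS(\vv)|$, and $\E M^2\le9h^2$ because $\E|\vS(\vu)-\vS(\vv)|^2\le h^2+h/m_*$. By the Cauchy--Schwarz inequality, each integral is at most $2\{\E\kappa(M)^2/m_*\}^{1/2}$.

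For $\eps>0$ there is $K_\eps$ such that $\kappa(s)\le\eps\rho(s)+K_\eps s$ for all $s$. Hence $\kappa(M)\le\{\eps\rho(h)+K_\eps h\}M/h$, and
\[
 \sqrt{m_*}\,|b_{\vm}(\vu)-b_{\vm}(\vv)|\le\sqrt{dh}+6d\{\eps\rho(h)+K_\eps h\}.
\]
Divide by $\rho(h)$, and let $h\downarrow0$ and then $\eps\downarrow0$.
\end{proof}

For degrees of smaller order than $n$, we use a global form of the Lipschitz condition in Theorem~3.6(i) of~\cite{SST}.

\begin{Cond}\label{cond:L}
For every $j$ and all $\vu,\vv\in[0,1]^d$ with $u_j,v_j\in(0,1)$,
\[
 |\dot C_j(\vu)-\dot C_j(\vv)|\le K|\vu-\vv|\big/\min\{\varphi(u_j)^2,\varphi(v_j)^2\}.
\]
\end{Cond}

By Lemma~4.3 of~\cite{Segers}, this follows from Condition~4.1 of that paper, which is the second-order condition used in~\cite{BBV,BS,Koj}. Let $\vU$ have law $P$, and let $J$ be the set of indices $j$ for which $U_j$ is not independent of the vector of the other coordinates. Call $C$ \emph{tail dependent} if every index $k$ has a partner $j\ne k$ such that
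\[
 \liminf_{t\downarrow0}t^{-1}\Pr(U_j\le t,U_k\le t)>0\quad\text{or}\quad\liminf_{t\downarrow0}t^{-1}\Pr(U_j>1-t,U_k>1-t)>0.
\]

\begin{Prop}\label{prop:bias2}
The following bounds hold with constants that depend only on $C$.
\begin{enumerate}[(i)]
\item Under Condition~\ref{cond:L},
\[
 \kappa(h)\le K\sqrt h,\qquad\|b_{\vm}\|_\infty\le K\sum_{j\in J}\frac1{m_j},\qquad\|b_{\vm}\|_\rho\le\frac K{m_*\rho(1/m_*)}.
\]
\item For every $j\in J$, we have $\|b_{\vm}\|_\infty\ge c/m_j$.
\item If $C$ is tail dependent, then $\|b_{\vm}\|_\rho\ge c/\{m_*\rho(1/m_*)\}$ for all large $m_*$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Let $|\vu-\vv|\le h$. If $\varphi(u_j)^2\le2h$, the bound on $\kappa$ is trivial. Otherwise $\varphi(v_j)^2\ge\varphi(u_j)^2/2$, and it follows from Condition~\ref{cond:L}.

The operator $B_{\vm}$ is the product of the univariate Bernstein operators $B^{(j)}$, which are commuting contractions for $\|\cdot\|_\infty$. Therefore $\|b_{\vm}\|_\infty\le\sum_j\|B^{(j)}C-C\|_\infty$. For $j\notin J$, the copula is linear in $u_j$ and the $j$th term is zero. For $j\in J$, the derivative of $\dot C_j$ in $u_j$ is almost everywhere bounded by $K/\varphi^2$. Taylor's formula, with $u_j^t$ as in the previous proof, gives
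\[
 |B^{(j)}C(\vu)-C(\vu)|\le K\E\Bigl[\{S_j(u_j)-u_j\}^2\int_0^1\frac{1-t}{\varphi(u_j^t)^2}\,\dd t\Bigr]\le\frac K{m_j},\qquad0<u_j<1.
\]
The last bound in (i) follows from \eqref{eq:interp} with $s=1/m_*$.

(ii) We use iterates of the Bernstein operator, as studied by Kelisky and Rivlin~\cite{KR}. Let $\Pi_j$ denote linear interpolation in $u_j$ between $0$ and $1$. It is a contraction that commutes with $B_{\vm}$. The function $g=C-\Pi_jC$ satisfies $|g(\vu)|\le2\varphi(u_j)^2$, and $\Delta=\|g\|_\infty\in(0,1/2]$ because $j\in J$. The positive operator $B_{\vm}$ multiplies $\varphi(u_j)^2$ by $1-1/m_j$. Hence, for all $k\in\bbN$,
\[
 \Delta\le\|g-B_{\vm}^kg\|_\infty+\|B_{\vm}^kg\|_\infty\le2k\|b_{\vm}\|_\infty+\tfrac12e^{-k/m_j}.
\]
Take $k=m_j\lceil\log(1/\Delta)\rceil$.

(iii) Choose $k$ with $m_k=m_*$, and let $j$ be its partner. Set the other coordinates equal to one. Passing to the bivariate survival copula only reflects the bias, so we may assume that $C(t,t)\ge ct$ for small $t$, with $c\le1$. For $t=c/(2m_*)$,
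\[
 B_{\vm}(C)(t,t)\le\E\min\{S_j(t),S_k(t)\}\le\E\{S_j(t)\}\Pr\{S_k(t)>0\}\le m_*t^2=ct/2.
\]
Thus $|b_{\vm}(t,t)|\ge ct/2$, whereas $b_{\vm}(0,t)=0$. Since $\rho(t)\le\rho(1/m_*)$, the claim follows.
\end{proof}

\subsection{Weak convergence of the Bernstein and beta copula processes}
\label{subsec:main}

From now on, $\vm=\vm(n)$ is any sequence of degrees with $m_*\to\infty$. Consider the conditions
\begin{enumerate}
\item[(H.1)] $\bbG^C\in H_\rho$ almost surely;
\item[(H.2)] $\sqrt n\{B_{\vm}(C)-C\}$ converges in $H_\rho$ to some function $b$;
\item[(H.3)] $\sqrt n\,\rho(1/m^*)\to\infty$.
\end{enumerate}
Like Theorem~3.6 of~\cite{SST}, the next proposition makes no assumption on serial dependence. For data without ties, its case $\rho(h)=h^0$ contains part~(ii) of that theorem.

\begin{Prop}\label{prop:transfer}
Suppose that there are no ties, that $\sqrt h=o\{\rho(h)\}$ and that $\bbG_n^\#\rightsquigarrow\bbG$ in $H_\rho$. Then $\bbG_{n,\vm}$ converges weakly in $H_\rho$ if and only if (H.2) and (H.3) hold. In that case $\|\bbG_{n,\vm}-\bbG_n^\#-b\|_\rho=o_P(1)$.
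\end{Prop}

\begin{proof}
Under (H.3), the decomposition \eqref{eq:decomp}, Lemma~\ref{lem:tight} and Proposition~\ref{prop:round}(i) give
\begin{equation}\label{eq:expansion}
 \|\bbG_{n,\vm}-\bbG_n^\#-\sqrt n\,b_{\vm}\|_\rho=o_P(1).
\end{equation}
This proves sufficiency and the last claim.

Conversely, suppose that $\bbG_{n,\vm}\rightsquigarrow Y$ in $H_\rho$. By Proposition~\ref{prop:round}(ii), $Y$ vanishes on the $d$ edges, so the nonrandom H\"older seminorms of $\bbG_{n,\vm}$ on these edges tend to zero. The same proposition then gives (H.3) along those $n$ for which $m^*\ge2n$. Along the others, $\sqrt n\,\rho(1/m^*)\ge\sqrt n\,\rho\{1/(2n)\}\to\infty$. So (H.3) holds, and with it \eqref{eq:expansion}.

Both $\bbG_n^\#$ and $\bbG_n^\#+\sqrt n\,b_{\vm}$ are therefore tight. If compact sets $\mathcal K_1$ and $\mathcal K_2$ contain them with probability greater than $1/2$ for every $n$, then $\sqrt n\,b_{\vm}$ lies in the compact set $\mathcal K_2-\mathcal K_1$. For each of its limit points $b$, the process $\bbG+b$ has the law of $Y$. This determines $b$, and (H.2) follows.
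\end{proof}

\begin{Thm}\label{thm:main}
Let $\vX_1,\vX_2,\ldots$ be independent and identically distributed, with continuous margins and a copula satisfying Condition~\ref{cond:S}. Let $\rho$ be any modulus, and let $m_*\to\infty$. Then $\bbG_{n,\vm}$ converges weakly in $H_\rho$ if and only if (H.1), (H.2) and (H.3) hold. In that case, in $H_\rho$,
\[
 \bbG_{n,\vm}=\bbG_n^\#+b+o_P(1)\rightsquigarrow\bbG^C+b,\qquad n\to\infty.
\]
\end{Thm}

\begin{proof}
Under (H.1), Propositions~\ref{prop:limit}(i) and~\ref{prop:checker} supply the hypotheses of Proposition~\ref{prop:transfer}. It only remains to show that (H.1) is necessary.

If $\bbG_{n,\vm}$ converges weakly in $H_\rho$, it does so in $H^0$. By \eqref{eq:segers} and Proposition~\ref{prop:transfer} for the modulus $h^0$, the limit has the law of $\bbG^C+b$ for some $b\in H^0$. Hence $\bbG^C+b\in H_\rho$ almost surely. By symmetry, $-\bbG^C+b\in H_\rho$ almost surely as well. Subtracting gives (H.1).
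\end{proof}

\begin{Cor}\label{cor:beta}
In the setting of Theorem~\ref{thm:main}, the following statements hold.
\begin{enumerate}[(i)]
\item The process $\bbG_n^\beta$ converges weakly in $H_\rho$ if and only if (H.1) holds and $\sqrt n\,\|B_n(C)-C\|_\rho\to0$. The limit is $\bbG^C$.
\item Condition (H.1) alone is necessary and sufficient if there is $c>0$ such that
\begin{equation}\label{eq:nondeg}
 \Var\Bigl(\sum_{j=1}^da_j\indic\{U_j\le w_j\}\Bigr)\ge c\sum_{j=1}^da_j^2\varphi(w_j)^2,\qquad\va\in\bbR^d,\ \vw\in[0,1]^d.
\end{equation}
\item The process $\bbG_n^\beta$ converges weakly in $H^\gamma$ if $\gamma<\gamma_C$. It does not if $\gamma>\gamma_C$ or $\gamma=1/2$.
\end{enumerate}
For geometrically mixing data, $\bbG_n^\beta\rightsquigarrow\bbG$ in $H^\gamma$ for all $\gamma<\gamma_C$.
\end{Cor}

\begin{proof}
(i) Since $\sqrt n\,\|B_n(C)-C\|_\infty\to0$, the only possible limit in (H.2) is $b=0$. Condition (H.3) follows from (H.1) by Proposition~\ref{prop:limit}(i).

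(ii) By \eqref{eq:L2} and \eqref{eq:nondeg}, condition (H.1) implies $\kappa(h)\le K\Gamma(h)\rho(h)=o\{\rho(h)\}$. Apply Proposition~\ref{prop:bias1}(i).

(iii) For $\gamma<\gamma_C$, use Propositions~\ref{prop:limit}(ii) and~\ref{prop:bias1}(i). For $\gamma\ge1/2$, condition (H.1) fails by Proposition~\ref{prop:limit}(i). For $\gamma_C<\gamma<1/2$, the condition on the bias fails by Proposition~\ref{prop:bias1}(ii).

The last claim follows from Propositions~\ref{prop:mixing}, \ref{prop:bias1}(i) and~\ref{prop:transfer}.
\end{proof}

\begin{Rem}
The weight of Berghaus and Segers~\cite{BS} is $g(\vu)=\min_j\min\{u_j,\max_{k\ne j}(1-u_k)\}$. The process $\bbG_n^\beta$ vanishes on $\{g=0\}$, and every $\vu$ lies within distance $d\,g(\vu)$ of that set. On the closed subspace of $H^\gamma$ of functions vanishing there, $f\mapsto f/g^\gamma$ (with $0/0=0$) is thus continuous for the supremum norm on the image. Corollary~\ref{cor:beta} gives $\bbG_n^\beta/g^\gamma\rightsquigarrow\bbG/g^\gamma$ for all $\gamma<\gamma_C$. Their second-order condition implies $\gamma_C=1/2$ by Proposition~\ref{prop:bias2}(i), so their main theorem is a special case.
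\end{Rem}

\begin{Cor}\label{cor:degrees}
In the setting of Theorem~\ref{thm:main}, suppose that Condition~\ref{cond:L} holds.
\begin{enumerate}[(i)]
\item The process $\bbG_n^\beta$ converges weakly in $H_\rho$ if and only if $\sqrt{h\log(1/h)}=o\{\rho(h)\}$.
\item We have $\bbG_{n,\vm}\rightsquigarrow\bbG^C$ for the supremum norm if and only if $m_j\gg\sqrt n$ for every $j\in J$.
\item We have $\bbG_{n,\vm}\rightsquigarrow\bbG^C$ in $H_\rho$ if
\[
 \ell=o(\rho)\qquad\text{and}\qquad1/\rho(1/m^*)\ll\sqrt n\ll m_*\rho(1/m_*).
\]
If $C$ is tail dependent, these conditions are also necessary.
\end{enumerate}
\end{Cor}

\begin{proof}
Since $\kappa(h)\le K\sqrt h$, Proposition~\ref{prop:limit} shows that (H.1) is equivalent to $\ell=o(\rho)$. The limit in Theorem~\ref{thm:main} is $\bbG^C$ if and only if $b=0$. Parts (ii) and (iii) now follow from Proposition~\ref{prop:bias2}. For $m_*=m^*=n$, the second condition in (iii) follows from the first, which gives (i).
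\end{proof}

For $\rho(h)=h^\gamma$ with $0<\gamma<1/2$, the conditions in (iii) read
\begin{equation}\label{eq:window}
 n^{1/(2-2\gamma)}\ll m_*\le m^*\ll n^{1/(2\gamma)}.
\end{equation}
They hold for all such $\gamma$ if and only if $\log m_j/\log n\to1$ for every $j$.

\section{Examples}
\label{sec:examples}

Both examples are bivariate. We write $(u,v)$ for the argument and $\ddot C_{jk}$ for the second-order derivatives.

\subsection{The Clayton copula}

Let $C(u,v)=(u^{-\theta}+v^{-\theta}-1)^{-1/\theta}$ with $\theta>0$. Then $\dot C_1=(C/u)^{1+\theta}\le C/u$, and
\[
 \ddot C_{11}=(1+\theta)\dot C_1(\dot C_1/C-1/u),\qquad\ddot C_{12}=(1+\theta)\dot C_1\dot C_2/C.
\]
Both are bounded in absolute value by $(1+\theta)/u$. By symmetry, Conditions~\ref{cond:S} and~\ref{cond:L} hold. As $C(t,t)/t\to2^{-1/\theta}$, the copula is tail dependent, so \eqref{eq:window} is the exact range of degrees for convergence to $\bbG^C$ in $H^\gamma$. For degrees of order $n^{2/3}$, the order recommended in~\cite{JSV}, this convergence holds if and only if $\gamma<1/4$. For the empirical beta copula it holds if and only if $\gamma<1/2$.

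\subsection{A copula for which the limit is regular but convergence fails}
\label{subsec:counter}

Proposition~\ref{prop:checker} and Corollary~\ref{cor:beta}(ii) suggest that $\bbG_n^\beta$ might always converge in every H\"older space containing its limit. This is false. Consider the Archimedean copula
\[
 C(u,v)=1\big/\log(e^{1/u}+e^{1/v}-e),
\]
a member of family (4.2.19) in Nelsen~\cite{Nelsen}.

\begin{Prop}
This copula satisfies Condition~\ref{cond:S}. For a random sample, $\bbG_n^\#\rightsquigarrow\bbG^C$ in $H^\gamma$ for all $\gamma<1/2$, but $\bbG_n^\beta$ does not converge weakly in $H^\gamma$ for any $\gamma>1/4$.
\end{Prop}

\begin{proof}
Put $x=1/u$, $y=1/v$, $z=1/C$, $p=e^{x-z}$ and $q=e^{y-z}$. Then $0\le z-\max(x,y)\le\log2$, $p+q=1+e^{1-z}$ and $pq\le e^{-|x-y|}$. Differentiation gives $\dot C_1=(x/z)^2p$ and $\dot C_2=(y/z)^2q$, from which Condition~\ref{cond:S} follows.

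As $t\downarrow0$, we have $\dot C_1(t,t)\to1/2$ and $\dot C_1\{t,t/(1-t)\}\to1/(1+e^{-1})$. The two points are at a distance asymptotic to $t^2$, so $\kappa(h)\ge ch^{1/4}$ for small $h$. Thus $\gamma_C\le1/4$, and Corollary~\ref{cor:beta}(iii) gives the negative statement.

For the positive statement, it suffices to show that $\|f_{\vw,\vw'}\|_2^2\le Kh$ for interior points $\vw,\vw'$ at distance $h$. Indeed, the increments of $\bbG^C$ then have variance at most $Kh$, so that $\|\bbG^C\|_\ell<\infty$ almost surely and Proposition~\ref{prop:checker} applies. We have
\[
 \ddot C_{12}=(z^2+2z)\dot C_1\dot C_2,\qquad\ddot C_{11}=\dot C_1\{(z^2+2z)\dot C_1-x^2-2x\},
\]
and symmetrically for $\ddot C_{22}$. It follows that
\[
 \ddot C_{11}+\ddot C_{12}=\dot C_1\{(y^2-x^2)q+x^2e^{1-z}+2z(\dot C_1+\dot C_2)-2x\}.
\]
Since $\dot C_1\le p$ and $|x-y|\,pq\le1$, this is at most $Kz$ in absolute value. By symmetry,
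\begin{equation}\label{eq:ex1}
 |\nabla(\dot C_1+\dot C_2)|\le K/\min(u,v).
\end{equation}
Next, $|\nabla\dot C_2|\le6z^2q$ and $z\min(u,v)\le2$. For $u\le v$ and $s=x-y$, we also have $z^2q(v-u)\le4(x/y)se^{-s}\le4(1+s)se^{-s}$. Hence
\begin{equation}\label{eq:ex2}
 |\nabla\dot C_2|\le K/r,\qquad r=r(u,v)=(v-u)_++2\min(u,v)^2.
\end{equation}

By symmetry we may take $\vw=(u,v)$ with $u\le v$. Put $\va=\nabla C(\vw)-\nabla C(\vw')$. The denominators in \eqref{eq:ex1} and \eqref{eq:ex2} are Lipschitz functions, so $|a_1+a_2|\le K\min(1,h/u)$ and $|a_2|\le K\min(1,h/r)$. Write $f_{\vw,\vw'}=(a_1+a_2)I_1+a_2(I_2-I_1)$, where $I_j(\vz)=\indic\{z_j\le w_j\}-w_j$. Then $\|I_1\|_2^2\le u$. Moreover, $\|I_2-I_1\|_2^2\le u+v-2C\le r$, because $u-C\le u^2\log2$. Therefore
\[
 \|f_{\vw,\vw'}\|_2^2\le Ku\min(1,h/u)^2+Kr\min(1,h/r)^2\le Kh.\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

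Theorem~\ref{thm:main} identifies three obstacles to H\"older convergence and shows that there are no others. The limit may be too rough, the degrees may be too small for the bias to settle, or they may be so large that the steps of the empirical copula become visible. The last obstacle cannot be seen in the supremum norm. For smooth tail-dependent copulas, the last two leave only degrees $n^{1+o(1)}$ as the exponent approaches $1/2$.

Some limits of scope should be noted. Condition~\ref{cond:S} has been kept because it defines the Gaussian limit. The necessary and sufficient conditions are proved for random samples; for time series we have Proposition~\ref{prop:transfer} and convergence for exponents below $\gamma_C$. Independence enters the proof of Proposition~\ref{prop:checker} chiefly through the oscillation inequality and Lemma~\ref{lem:finite}, and an exact theorem for dependent data would require substitutes for both. Finally, at the critical exponent $\gamma=\gamma_C\in(0,1/2)$ the criterion is Corollary~\ref{cor:beta}(i), which we have not reduced to a condition on $\kappa$.

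\appendix

\section{Two comparison inequalities}
\label{app:gauss}

The first lemma is of a known type; it can also be deduced from generic chaining with Bernstein's inequality (Talagrand~\cite{Tal}). We give a direct proof.

\begin{Lem}\label{lem:finite}
Let $\alpha_n$ be the empirical process of a random sample from $P$, and let $\mathcal T$ be a finite class of measurable functions bounded by $M>0$. With a universal constant $K$,
\[
 \E\max_{g\in\mathcal T}|\alpha_n(g)|\le K\E\max_{g\in\mathcal T}|\bbW(g)|+KMn^{-1/2}\log(2|\mathcal T|).
\]
\end{Lem}

\begin{proof}
Replace $\mathcal T$ by $\mathcal T\cup(-\mathcal T)$, so that the absolute values can be dropped. Let $\zeta_i$ and $\zeta'_g$ be independent standard normal variables, independent of everything else. By symmetrization, the left-hand side is at most $K\E\max_gY(g)$, where $Y(g)=n^{-1/2}\sum_i\zeta_ig(\vU_i)$. Put
\[
 D=\max_{g,g'\in\mathcal T}\{P_n(g-g')^2-2P(g-g')^2\}\ge0.
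\]
A variable $V$ with values in $[0,1]$ satisfies $\E e^V\le e^{2\E V}$. Applying this to $(g-g')^2/(4M^2)$ gives $\E\exp\{nD/(4M^2)\}\le|\mathcal T|^2$, and so $\E D\le8M^2n^{-1}\log|\mathcal T|$.

Given the sample, $Y$ is Gaussian, and the variances of its increments are at most those of $\sqrt2\,\bbW(g)+\sqrt{D/2}\,\zeta'_g$. By the Sudakov--Fernique inequality, the conditional expectation of $\max_gY(g)$ is at most $K\E\max_g\bbW(g)+K\sqrt{D\log|\mathcal T|}$. Take expectations.
\end{proof}

The second lemma rests on Talagrand's comparison theorem, a consequence of the majorizing measure theorem \cite[Section~2.4]{Tal}. It states the following. Let $(Y_t)$ be a centered Gaussian process on a finite set, and let $(X_t)$ be any real process such that $\Pr(|X_s-X_t|\ge x)\le2\exp\{-x^2/\E(Y_s-Y_t)^2\}$ for all $s,t$ and $x>0$. Then $\E\max_{s,t}|X_s-X_t|\le K\E\max_tY_t$, with a universal constant $K$.

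\begin{Lem}\label{lem:mult}
Let $\mathcal F\subset L^2(P)$ be finite, and let $\mathcal O$ be a finite family of orthants. With a constant depending only on $d$,
\[
 \E\max_{f\in\mathcal F}\max_{O\in\mathcal O}|\bbW(f\indic_O)|\le K\E\max_{f\in\mathcal F}|\bbW(f)|.
\]
\end{Lem}

\begin{proof}
Put $X(g)=\max_{O\in\mathcal O}|\bbW(g\indic_O)|$. The orthants form a Vapnik--Chervonenkis class. Apply Theorem~2.6.4 of van der Vaart and Wellner~\cite{VW} to the probability measure proportional to $g^2\,\dd P$. It shows that, for $0<\eps<1$, the set $\{g\indic_O\}$ is covered by $K\eps^{-K}$ balls of radius $\eps\|g\|_2$. Dudley's entropy bound gives $\E X(g)\le K\|g\|_2$, and Gaussian concentration then gives
\[
 \Pr\{X(g)\ge x\}\le2\exp\{-x^2/(K\|g\|_2)^2\},\qquad x>0.
\]
Since $|X(f)-X(f')|\le X(f-f')$, the comparison theorem applies to $X$ and $K\bbW$ on $\mathcal F\cup\{0\}$. As $X(0)=0$, the lemma follows.
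\end{proof}

\section{The inverse theorem}
\label{app:inverse}

We prove Proposition~\ref{prop:bias1}(ii) by a recursion between two degrees, in the manner of Berens and Lorentz~\cite{BL}. Fix $j$ and write $\partial_j=\partial/\partial u_j$. For a polynomial $g$, put
\[
 [g]=\sup_{\vu\ne\vv}\ \min\{\varphi(u_j),\varphi(v_j)\}\,\frac{|\partial_jg(\vu)-\partial_jg(\vv)|}{|\vu-\vv|^\gamma}.
\]
Only points with $u_j,v_j\in(0,1)$ need to be considered.

\medskip\noindent
\emph{Step 1: $[B_m(g)]\le A[g]$ for polynomials $g$, where $A\ge2$ depends only on $\gamma$.}
Let $\tau$ be uniform on $(0,1)$ and independent of the $\xi_{i,k}$, and let $N=\sum_{i<m}\indic\{\xi_{i,j}\le u_j\}$. Let $\vV(\vu)$ be the vector $\vS(\vu)$ with its $j$th coordinate replaced by $V_j(u_j)=(N+\tau)/m$. The formula for the derivative of a Bernstein polynomial reads $\partial_jB_m(g)(\vu)=\E\,\partial_jg\{\vV(\vu)\}$. Also, $\E|\vV(\vu)-\vV(\vv)|\le|\vu-\vv|$. By H\"older's inequality with $p=1/(1-\gamma)<2$,
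\[
 |\partial_jB_m(g)(\vu)-\partial_jB_m(g)(\vv)|\le[g]\,|\vu-\vv|^\gamma\sum_{s\in\{u_j,v_j\}}\bigl(\E\,\varphi\{V_j(s)\}^{-p}\bigr)^{1/p}.
\]
Now $V_j(u_j)\ge\tau(N+1)/m$, while $\E\tau^{-p/2}<\infty$ and $\E\{m/(N+1)\}\le1/u_j$. Thus $\E V_j(u_j)^{-p/2}\le Ku_j^{-p/2}$, and symmetrically for $1-V_j(u_j)$. Since $1/\varphi(x)\le x^{-1/2}+(1-x)^{-1/2}$, each term of the sum is at most $K/\varphi(s)$.

\medskip\noindent
\emph{Step 2: $[B_m(g)]\le K\sqrt m\,\|g\|_\gamma$ for $g\in H^\gamma$.}
Let $\|g\|_\gamma=1$. Put $Y=m\{S_j(u_j)-u_j\}$, $\nu=\Var Y=m\varphi(u_j)^2$ and $r=\varphi(u_j)/\sqrt m$. Differentiating the binomial probabilities gives
\begin{align*}
 \partial_jB_m(g)(\vu)&=\varphi(u_j)^{-2}\E[Y\,g\{\vS(\vu)\}],\\
 \partial_j^2B_m(g)(\vu)&=\varphi(u_j)^{-4}\E[\{Y^2-(1-2u_j)Y-\nu\}\,g\{\vS(\vu)\}].
\end{align*}
If $v_j=u_j$, the first formula and the independence of the coordinates of $\vS$ bound the increment of $\partial_jB_m(g)$ by $|\vu-\vv|^\gamma/r$.

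Both weights are centered. We may therefore subtract from $g\{\vS(\vu)\}$ the value obtained by resetting the $j$th coordinate to $u_j$, and the difference is at most $|Y/m|^\gamma$. By the Cauchy--Schwarz inequality and $\E Y^4\le3\nu^2+\nu$,
\[
 |\partial_jB_m(g)(\vu)|\le r^{\gamma-1},\qquad|\partial_j^2B_m(g)(\vu)|\le Kr^{\gamma-2},
\]
the second bound being obtained for $\nu\ge1$. For $\nu<1$ it holds as well, since $r<1/m$ and the expression by second differences gives $|\partial_j^2B_m(g)|\le2m^{2-\gamma}$.

Consider now an increment of length $h$ in direction $j$. By concavity of $\varphi$, the smallest value $r_0$ of $r$ on the segment is attained at an endpoint. The increment of $\partial_jB_m(g)$ is at most $K\min(r_0^{\gamma-1},hr_0^{\gamma-2})\le Kh^\gamma/r_0$. A general increment is the sum of one of each kind, which proves the claim.

\medskip\noindent
\emph{Step 3: the recursion.}
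Fix $0<\eps\le\gamma/8$ and an integer $Q$ with $Q^\eps\ge A$. Constants may now depend on $C$ and $Q$. Put $C_k=B_{Q^k}(C)$, so that $C_k=B_{Q^k}(C-C_{k-1})+B_{Q^k}(C_{k-1})$. Steps~1 and~2 and the hypothesis give $[C_k]\le K+A[C_{k-1}]$. Hence $[C_k]\le KA^k\le KQ^{k\eps}$.

The polynomials $g_k=C_{k+1}-C_k$ thus satisfy $[g_k]\le KQ^{k\eps}$ and $\|g_k\|_\infty\le KQ^{-k/2}$. Move $u_j$ by $s=Q^{-k/4}/4$ away from the nearer endpoint of $[0,1]$. Along the way $\varphi\ge\varphi(u_j)/2$, so the mean value theorem gives
\[
 \varphi(u_j)|\partial_jg_k(\vu)|\le\|g_k\|_\infty/s+2[g_k]s^\gamma\le KQ^{-k\gamma/8}.
\]
The series $C=C_k+\sum_{i\ge k}g_i$ can therefore be differentiated termwise for $0<u_j<1$, and $\varphi(u_j)|\dot C_j(\vu)-\partial_jC_k(\vu)|\le KQ^{-k\gamma/8}$. For $|\vu-\vv|\le h\le1$, choose $k$ with $h^{-8}\le Q^k<Qh^{-8}$. Then
\[
 \min\{\varphi(u_j),\varphi(v_j)\}\,|\dot C_j(\vu)-\dot C_j(\vv)|\le K(Q^{-k\gamma/8}+Q^{k\eps}h^\gamma)\le Kh^{\gamma-8\eps}.
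\]
Since $\varphi(u_j)\le\varphi(v_j)+\sqrt h$, we conclude that $\kappa(h)=O(h^{\gamma-8\eps})$. Letting $\eps\downarrow0$ gives $\gamma\le\gamma_C$.\qed

\end{document}
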